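\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kk}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\begin{center}
{\Large\bf Curved Kaup--Kupershmidt and Sawada--Kotera\\[3pt]
H\'enon--Heiles systems and their integrable perturbations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Integrable analogues on the sphere and the hyperbolic plane are constructed for the Kaup--Kupershmidt H\'enon--Heiles Hamiltonian
$$
\cH=\frac12(p_1^2+p_2^2)+\Omega(q_1^2+16q_2^2)+\alpha\Bigl(q_1^2q_2+\frac{16}{3}q_2^3\Bigr)+\frac{\mu}{q_1^2}+\frac{\nu}{q_1^6}
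$$
and for the Sawada--Kotera one with its centrifugal term. The curved potentials are rational, and their quartic integrals are given explicitly. Both systems come from a five-parameter integrable Hamiltonian, in which an inverse-square barrier is added to four combinations of curved Ramani--Dorizzi--Grammaticos potentials. They depend rationally on two deformation parameters whose product is the curvature, and the Euclidean Hamiltonians and integrals are recovered when both parameters vanish. The same family contains the Euclidean quartic systems $1:6:8$ and $1:12:16$. The Korteweg--de Vries case with arbitrary frequencies is also covered, so that all three integrable cubic H\'enon--Heiles systems have curved counterparts.
\end{abstract}

\section{Introduction}

The galactic model of H\'enon and Heiles~\cite{HH} belongs to the family
$$
\cH=\frac12(p_1^2+p_2^2)+\Omega_1q_1^2+\Omega_2q_2^2+\alpha\left(q_1^2q_2+\beta q_2^3\right),
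$$
which has three classical integrable cases~\cite{Fordy,Hietarinta}:
\begin{itemize}
\item the Sawada--Kotera (SK) system, $\beta=1/3$ and $\Omega_2=\Omega_1$;
\item the Korteweg--de Vries (KdV) system, $\beta=2$ and any $\Omega_1,\Omega_2$;
\item the Kaup--Kupershmidt (KK) system, $\beta=16/3$ and $\Omega_2=16\Omega_1$.
\end{itemize}
The KdV system separates in parabolic coordinates. The KK system, and the SK system with a centrifugal term, have integrals of fourth degree in the momenta.

A \emph{curved analogue} of one of these systems is an integrable natural Hamiltonian on the surface of constant curvature $\kk$ which tends to the Euclidean one, together with its integral, as $\kk\to0$~\cite{BBH19}. Ballesteros, Blasco, Herranz and Musso~\cite{BBHM} found such an analogue for the KdV case with $\Omega_2=4\Omega_1$, by deforming the Ramani--Dorizzi--Grammaticos (RDG) potentials~\cite{RDG}. Ballesteros, Blasco and Herranz~\cite{BBH} added all the RDG potentials of negative index, and left open the general KdV case and the SK and KK cases. The later survey~\cite{BBH19} treats the same KdV case, and another extension of that case to constant curvature appears in~\cite{FH}. All these systems have quadratic integrals.

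In this paper we solve the three problems left open in~\cite{BBH}. The KdV case needs only a change of origin. The other two rest on Theorem~\ref{master}, which enlarges a four-parameter part of the family of~\cite{BBH} by a barrier potential and provides a quartic integral. Expanding this system around suitable points gives the curved KK and SK Hamiltonians (Theorems~\ref{KK} and~\ref{SK}), with all the inverse-power perturbations listed for them in~\cite{BB}. We also prove that the curved KK system has no quadratic integral near the flat limit, so it lies outside every separable family.

Two lines of earlier work are close to ours. On the plane, the quartic $1:12:16$ potential remains integrable under inverse-square barriers, and the cubic KK and SK systems are confluent limits of it, as shown by Conte, Musette and Verhoeven~\cite{CMV}. Our construction is a curved version of this mechanism, and we claim no novelty for any flat system below. On curved surfaces, systems with quartic integrals are known from Kovalevskaya-type constructions~\cite{Selivanova,Valent} and from the large families of Yehia and Hussein~\cite{Yehia,YH}, whose metrics have in general variable curvature. Degenerate members of our family may belong to those families. To our knowledge, however, the system of Theorem~\ref{master} is new, and no curved KK system has been given before.

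Section~2 recalls the Euclidean systems and section~3 the curved setting. The five-parameter Hamiltonian is obtained in section~4. Sections~5, 6 and~7 deal with the KK, SK and KdV cases, respectively.

\section{The KK and SK systems on the plane}

The KK Hamiltonian with its rational perturbations, and its integral, are~\cite{Hietarinta,BB}
\begin{align}
\cH^{\rm KK}&=\frac12(p_1^2+p_2^2)+\gamma q_2+\Omega(q_1^2+16q_2^2)+\alpha\Bigl(q_1^2q_2+\frac{16}{3}q_2^3\Bigr)+\frac{\mu}{q_1^2}+\frac{\nu}{q_1^6},\nonumber\\
\cI^{\rm KK}&=\Bigl(p_1^2+2q_1^2(\Omega+\alpha q_2)+\frac{2\mu}{q_1^2}+\frac{2\nu}{q_1^6}\Bigr)^2\label{flatKK}\\
&\quad-\frac{4\alpha}{3}\Bigl(q_1^3p_1p_2+4\mu q_2+4q_1^4q_2(2\Omega+\alpha q_2)+\frac{\alpha}{6}q_1^6+\frac{\gamma}{4}q_1^4\Bigr).\nonumber
\end{align}
We have kept a linear term, which arises when the origin is shifted along the $q_2$ axis. The usual form has $\gamma=0$. For the SK system one has~\cite{BB}
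\begin{align}
\cH^{\rm SK}&=\frac12(p_1^2+p_2^2)+\Omega(q_1^2+q_2^2)+\alpha\Bigl(q_1^2q_2+\frac13q_2^3\Bigr)+\frac{\lambda}{q_1^2},\nonumber\\
\cI^{\rm SK}&=\Bigl(p_1p_2+2\Omega q_1q_2+\alpha q_1q_2^2+\frac{\alpha}{3}q_1^3\Bigr)^2+2\lambda\frac{p_2^2}{q_1^2}+\frac83\alpha\lambda q_2 .\label{flatSK}
\end{align}
The last integral is a sum of two squares and a function of position. This is the form that we shall look for on curved spaces.

\section{Ambient and Beltrami variables}

We use the conventions of~\cite{BBH}. The sphere $\mathbf S^2$ ($\kk>0$), the plane ($\kk=0$) and the hyperbolic plane $\mathbf H^2$ ($\kk<0$) are given by $x_0^2+\kk(x_1^2+x_2^2)=1$, with $x_0>0$ if $\kk\le0$. The Beltrami coordinates are $q_i=x_i/x_0$, so that $x_0^2=1/(1+\kk\mathbf q^2)$. The isometry generators and the kinetic energy read
$$
J_{0i}=p_i+\kk(\mathbf q\cdot\mathbf p)q_i,\qquad J_{12}=q_1p_2-q_2p_1,\qquad
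\cT_\kk=\tfrac12\left(J_{01}^2+J_{02}^2+\kk J_{12}^2\right).
$$
A dot denotes the time derivative along the flow of $\cT_\kk+U$. For a function of position it is the Poisson bracket with $\cT_\kk$. We have $J_{ij}=x_i\dot x_j-x_j\dot x_i$ and
\begin{equation}
\dot J_{01}=-(x_0\partial_{x_1}-\kk x_1\partial_{x_0})U,\qquad
\dot J_{12}=-(x_1\partial_{x_2}-x_2\partial_{x_1})U.\label{Jdot}
\end{equation}
Throughout the paper we write
$$
z=x_1,\quad s=x_0x_2,\quad N=x_0^2+\kk x_2^2=1-\kk z^2,\quad \Delta=x_0^2-\kk x_2^2,
$$
so that $\Delta^2=N^2-4\kk s^2$. The expression of $J_{ij}$ in velocities and the constraint give
\begin{equation}
\dot z=x_0J_{01}-\kk x_2J_{12},\qquad z\dot s-2s\dot z=x_0J_{12}-x_2J_{01}.\label{vel}
\end{equation}
We shall also need the translations
\begin{equation}
y_0=Cx_0-\kk Sx_2,\qquad y_1=x_1,\qquad y_2=Sx_0+Cx_2,\qquad C^2+\kk S^2=1.\label{transl}
\end{equation}
In the coordinates $y$, the generators $J_{01}$ and $J_{12}$ become $CJ_{01}+\kk SJ_{12}$ and $CJ_{12}-SJ_{01}$.

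The curved RDG potentials of~\cite{BBHM,BBH} are $\cV_{\kk,0}=N/\Delta^2$, $\cV_{\kk,-1}=1/z^2$ and, for $n\ge1$,
$$
\cV_{\kk,n}=\frac1{\Delta^2}\sum_{i=0}^{[n/2]}\binom{n-i}{i}\Bigl(1-\frac{i\,\kk z^2}{n-i}\Bigr)z^{2i}(2s)^{n-2i},\qquad
\cV_{\kk,-n-1}=(-1)^n\frac{\Delta^2\,\cV_{\kk,n}}{z^{2n+2}} .
$$
Theorem~6 of~\cite{BBH} states that $\cT_\kk$ plus any finite linear combination of them has an integral $J_{01}J_{12}+W$, where $W$ is an explicit rational function of $z$, $s$ and $\kk$. At $\kk=0$ the potentials and the integral reduce to the Euclidean RDG ones.

\section{Curved RDG potentials with a barrier}

We are going to add the potential
$$
Y=\frac1{x_2^2}+\frac{\kk}{x_0^2}=\frac{N}{s^2}
$$
to the above family. The quadratic integral is then lost, but its time derivative can be controlled by means of the function $R=z\dot z/s$. Subscripts $z$ and $s$ denote partial derivatives in the variables $(z,s)$.

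\begin{lemma}\label{lem}
Let $U(z,s)$ and $W(z,s)$ satisfy $W_s=zU_z$, and let $\cK=J_{01}J_{12}+W$. Along the flow of $\cT_\kk+U$,
$$
\dot\cK=D\,\dot z,\qquad \dot R=-Y\cK+E,
$$
where $D=W_z-zU_s+2sU_z$ and $E=Y(W-zsU_z)+2\kk z^2U_s$.
\end{lemma}

\begin{proof}
By (\ref{Jdot}), $\dot J_{01}=-x_0U_z+\kk zx_2U_s$ and $\dot J_{12}=x_2U_z-zx_0U_s$. Hence (\ref{vel}) gives
$$
\frac{d}{dt}(J_{01}J_{12})=-U_z(z\dot s-2s\dot z)-zU_s\dot z .
$$
Adding $\dot W=W_z\dot z+zU_z\dot s$ proves the first formula. Next, $R=(z/x_2)J_{01}-\kk(z/x_0)J_{12}$ by (\ref{vel}), and the time derivatives of $z/x_2$ and $z/x_0$ are $-J_{12}/x_2^2$ and $J_{01}/x_0^2$. Therefore
$$
\dot R=-YJ_{01}J_{12}-\frac{zN}{s}U_z+2\kk z^2U_s,
$$
which is the second formula.
\end{proof}

Table~\ref{tab} lists five pairs with $W_s=zU_z$. Each entry follows by differentiation, using $N_z=-2\kk z$. In the second row one has $U_z=2\kk z(N^2+4\kk s^2)/\Delta^4$ and $U_s=8\kk sN/\Delta^4$. The first four potentials are
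$$
\cV_{\kk,2}-\kk\cV_{\kk,4},\qquad \cV_{\kk,0},\qquad \cV_{\kk,-1},\qquad \cV_{\kk,-3}+\kk\cV_{\kk,-1}.
$$

\begin{table}[ht]
\centering
\caption{Five pairs $(U,W)$ and the functions $D$, $E$ of Lemma~\ref{lem}.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline
$U$ & $W$ & $D$ & $E$\\
\hline
$z^2+4s^2$ & $2z^2s$ & $0$ & $16\kk z^2s$\\
$N/\Delta^2$ & $2\kk z^2s/\Delta^2$ & $0$ & $0$\\
$1/z^2$ & $-2s/z^2$ & $0$ & $0$\\
$(z^2+4s^2)/z^6$ & $-4s(z^2+2s^2)/z^6$ & $0$ & $16s/z^6$\\
$Y$ & $2\kk z^2/s$ & $2zY/s$ & $0$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{master}
For all real $\kk,a,b,\mu,\nu,\lambda$, the Hamiltonian
\begin{equation}
\cH_\kk=\cT_\kk+a\,(x_1^2+4x_0^2x_2^2)+b\,\frac{x_0^2+\kk x_2^2}{(x_0^2-\kk x_2^2)^2}+\frac{\mu}{x_1^2}
+\nu\,\frac{x_1^2+4x_0^2x_2^2}{x_1^6}+\lambda\Bigl(\frac1{x_2^2}+\frac{\kk}{x_0^2}\Bigr)\label{H5}
\end{equation}
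is Liouville integrable. It Poisson-commutes with the quartic function
\begin{equation}
\cI_\kk=\cK^2+2\lambda R^2+16\lambda\Bigl(\frac{\nu}{z^4}-\kk a z^4\Bigr),\label{I5}
\end{equation}
where
$$
\cK=J_{01}J_{12}+2s\Bigl(az^2+\frac{\kk bz^2}{\Delta^2}-\frac{\mu}{z^2}-\nu\,\frac{2z^2+4s^2}{z^6}\Bigr)+\frac{2\kk\lambda z^2}{s}.
$$
\end{theorem}

\begin{proof}
The functions $D$ and $E$ are linear in $(U,W)$, so Lemma~\ref{lem} and table~\ref{tab} give
$$
\dot\cK=2\lambda YR,\qquad \dot R=-Y\cK+16s\Bigl(\kk az^2+\frac{\nu}{z^6}\Bigr).
$$
Thus the derivative of $\cK^2+2\lambda R^2$ is $64\lambda(\kk az^3+\nu z^{-5})\dot z$, and it cancels the derivative of the last term of (\ref{I5}). The leading parts of $\cH_\kk$ and $\cI_\kk$ in the momenta are $\cT_\kk$ and $(J_{01}J_{12})^2$. They are functionally independent, because $\cT_\kk$ is a definite quadratic form and $J_{01}J_{12}$ is a nonzero product of linear forms. Hence $\cH_\kk$ and $\cI_\kk$ are independent.
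\end{proof}

No further RDG potential can be included in an integral of this form.

\begin{proposition}
Let $\kk\lambda\ne0$. Let $(U,W)$ satisfy $W_s=zU_z$ and $D=0$, and be analytic near a point where $s=0$ and $zN\neq0$. Suppose that $\cT_\kk+U+\lambda Y$ has an integral
$$
\left(J_{01}J_{12}+W+2\kk\lambda z^2/s\right)^2+2\lambda R^2+Z(z,s).
$$
Then $U$ is a constant plus a linear combination of the first four potentials of table~\ref{tab}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem}, $4\lambda z\dot zE/s+\dot Z=0$. So $Z_s=0$, and $E/s$ depends on $z$ only. Write $W=\sum_{k\ge0}w_k(z)s^k$ and $U_s=\sum_{k\ge0}m_k(z)s^k$. The equations $D=0$ and $W_s=zU_z$ give
\begin{equation}
z^2m_k=zw_k'+2kw_k,\qquad (k+1)(k+2)w_{k+2}=zm_k'.\label{rec}
\end{equation}
The coefficients of $s^0$ and $s^5$ in $s^2E=N(W-sW_s)+2\kk z^2s^2U_s$ must vanish. The first gives $w_0=0$, so all even $w_k$ vanish by (\ref{rec}). The second gives $2Nw_5=\kk z^2m_3$, that is, $Nm_3'=10\kk zm_3$. By (\ref{rec}), the functions $w_3$, $m_1$ and $w_1$ are obtained from $m_3$ through three further linear first-order equations. So $w_1$ lies in a space of dimension four. It determines $W$, and it determines $U$ up to a constant. The first four rows of table~\ref{tab} are independent solutions.
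\end{proof}

\section{A KK H\'enon--Heiles system on the sphere and the hyperbolic plane}

The limit $\kk\to0$ of (\ref{H5}) with fixed couplings contains no cubic term. To obtain one, we move the origin and let the couplings depend on the displacement. This introduces two real parameters $\ep$ and $\delta$, and from now on
$$
\kk=\ep\delta,\qquad \rho=\ep-\delta,\qquad \theta=\ep(\ep+\delta).
$$
The flat limit is $(\ep,\delta)\to(0,0)$. For instance, $\ep=\kk^{1/3}$, $\delta=\kk^{2/3}$ is a single path through $\mathbf H^2$, the plane and $\mathbf S^2$.

Call a function \emph{regular} if, in Beltrami variables, it has the form $F_1/(q_1^kF_2)$, where $F_1(\mathbf q,\mathbf p,\ep,\delta)$ and $F_2(\mathbf q,\ep,\delta)$ are polynomials and $F_2=1$ at $\ep=\delta=0$. In the flat limit a regular function converges with all its derivatives, uniformly on compact subsets of $\{q_1\ne0\}$. We shall use two elementary facts.
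\begin{itemize}
\item[(R1)] If a regular function vanishes for $\ep=0$, its quotient by $\ep$ is regular.
\item[(R2)] If two regular functions Poisson-commute for all $\ep,\delta>0$, they do so for all real $\ep,\delta$, since their bracket is a rational function.
\end{itemize}

Let us define
$$
P=\Delta+2\ep s,\qquad Q=\Delta-2\delta s,\qquad w=s(\Delta+\rho s),\qquad n=N^2+4\rho w,\qquad \Pi=P^2Q^2 .
$$
From $\Delta^2=N^2-4\kk s^2$ we get
\begin{equation}
P^2=N^2+4\ep w,\qquad Q^2=N^2-4\delta w,\qquad \Pi=N^2n-16\kk w^2.\label{PQ}
\end{equation}
The curved versions of $q_2$, $q_1^2+16q_2^2$ and $3q_1^2q_2+16q_2^3$ will be
\begin{align*}
U_1&=\frac{Nw}{\Pi},\qquad U_2=\frac1N\Bigl(z^2+\frac{16w^2}{\Pi}\Bigr),\\
U_3&=\frac1{N^3}\Bigl((1+N+N^2)z^2w+\frac{16w^3}{\Pi}\Bigr)+\frac{z^4}{4}\Bigl(\frac{\rho}{N}-\delta\Bigr).
\end{align*}
To write the integral, set $\sigma=\alpha/3$, $e=\Omega-\gamma\ep/4$ and
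\begin{align*}
\mathcal J&=J_{01}^2-\kk J_{12}^2-2\ep J_{01}J_{12},\\
G&=\frac{(\kk\gamma+\sigma)w+\Omega n}{\Pi}+\frac{\sigma\rho\,(z^2+U_2)}{4N},\\
\cK_0&=\mathcal J+2P\Bigl(\frac{\mu}{z^2}+\nu\,\frac{P^2+2\theta z^2}{z^6}-z^2G\Bigr),\\
\Xi&=2z^2\Bigl(P\cK_0-\frac{\dot z^2}{P^2}\Bigr)+z^4\bigl(4e+4\sigma w-\sigma\delta(1+N)z^2\bigr)-\frac{4\nu}{z^4}-4\mu .
\end{align*}

\begin{theorem}\label{KK}
For all real $\gamma,\Omega,\alpha,\mu,\nu$, the functions
\begin{align}
\cH^{\rm KK}_{\ep,\delta}&=\cT_\kk+\gamma U_1+\Omega U_2+\frac{\alpha}{3}U_3+\frac{\mu}{z^2}+\nu\,\frac{P^2+\theta z^2}{z^6},\label{HKK}\\
\cI^{\rm KK}_{\ep,\delta}&=\cK_0^2+8e\,\frac{z^2\dot z^2}{P^2}+\frac{16e\nu}{z^4}+\sigma\,\frac{\Xi}{\ep}+16\mu\Omega\nonumber
\end{align}
are regular. They Poisson-commute and are functionally independent for all real $\ep,\delta$. At $\ep=\delta=0$ they are the Euclidean functions (\ref{flatKK}).
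\end{theorem}

\begin{proof}
\emph{Regularity.} Since $x_ix_j=q_iq_j/(1+\kk\mathbf q^2)$, with $q_0=1$, the only term to be examined is $\Xi/\ep$. When $\kk=0$ we have $N=1$, $\dot z=p_1$, $\Pi=n=1+4\rho w$, and so
\begin{equation}
G=\Omega+\sigma w+\tfrac12\sigma\rho q_1^2 .\label{G0}
\end{equation}
If $\ep=0$, then also $P=1$, $\mathcal J=p_1^2$ and $\rho=-\delta$. Hence
$$
\Xi=-4q_1^4G+q_1^4(4\Omega+4\sigma w-2\sigma\delta q_1^2)=0,
$$
and (R1) applies.

\emph{Change of origin.} By (R2) it suffices to prove commutation for $\ep,\delta>0$. As $\theta=\ep^2+\kk$, we can choose the translation (\ref{transl}) with $2CS=1/\sqrt\theta$ and $C^2-\kk S^2=\ep/\sqrt\theta$. In the coordinates $y$, the quantities $z$ and $N$ are unchanged, while
$$
2s\mapsto\frac{P}{\sqrt\theta},\qquad \Delta\mapsto\frac{\ep Q}{\sqrt\theta},\qquad J_{01}J_{12}\mapsto-\frac{\mathcal J}{2\sqrt\theta}.
$$
Apply Theorem~\ref{master} in these coordinates, with $(a,b,\mu,\nu,\lambda)$ replaced by $(\theta k_1,\ep^2k_2/\theta,\mu,\theta\nu,k_3/4\theta)$, and multiply the integral by $4\theta$. We find that
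\begin{align*}
\cH'&=\cT_\kk+k_1(P^2+\theta z^2)+\frac{N(k_2P^2+k_3Q^2)}{\Pi}+\frac{\mu}{z^2}+\nu\,\frac{P^2+\theta z^2}{z^6},\\
\cI'&=\cK'^2+8\theta k_3\frac{z^2\dot z^2}{P^2}+16\theta k_3\Bigl(\frac{\nu}{z^4}-\kk k_1z^4\Bigr)
\end{align*}
commute, where $\cK'$ is $\cK_0$ with $G$ replaced by $G'=\theta k_1+\kk(k_2P^2+k_3Q^2)/\Pi$. We take
$$
k_1=-\frac{\sigma}{4\ep\kk},\qquad (\ep+\delta)k_2=\frac\gamma4+\frac{\Omega}{\delta}+\frac{\sigma}{4\delta^2},\qquad
(\ep+\delta)k_3=-\frac\gamma4+\frac{\Omega}{\ep}-\frac{\sigma}{4\ep^2}.
$$

\emph{The Hamiltonian.} The relations (\ref{PQ}) yield
\begin{gather*}
k_2P^2+k_3Q^2=\Bigl(\gamma+\frac\sigma\kk\Bigr)w+\Bigl(\frac\Omega\kk+\frac{\sigma\rho}{4\kk^2}\Bigr)n,\qquad \frac{Nn}{\Pi}=1+\kk U_2,\\
P^2+\theta z^2=1+\ep\left(4w+\rho z^2+\kk\delta z^4\right).
\end{gather*}
So, up to an additive constant, the terms of $\cH'$ in $k_1,k_2,k_3$ add up to
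$$
\gamma U_1+\Omega U_2+\frac{\sigma}{\kk}\Bigl(U_1+\frac\rho4U_2-w-\frac\rho4z^2-\frac{\kk\delta}{4}z^4\Bigr).
$$
Moreover,
$$
U_1+\frac\rho4U_2=\frac{wn}{N\Pi}+\frac{\rho z^2}{4N}=\frac{w}{N^3}\Bigl(1+\frac{16\kk w^2}{\Pi}\Bigr)+\frac{\rho z^2}{4N}.
$$
Since $1-N=\kk z^2$, the bracket multiplying $\sigma/\kk$ equals $\kk U_3$. Thus $\cH'-\cH^{\rm KK}_{\ep,\delta}$ is constant.

\emph{The integral.} From $n/\Pi=1+\kk(z^2+U_2)/N$ we get $G'=G-\sigma/(2\ep)$, and so $\cK'=\cK_0+\sigma z^2P/\ep$. Also $\theta k_3=e-\sigma/(4\ep)$ and $-\kk k_1=\sigma/(4\ep)$. Substitution in $\cI'$ gives
$$
\cI'=\cK_0^2+8e\frac{z^2\dot z^2}{P^2}+\frac{16e\nu}{z^4}
+\frac{\sigma}{\ep}\Bigl(2z^2P\cK_0-\frac{2z^2\dot z^2}{P^2}+\sigma z^4\frac{P^2-1}{\ep}+4ez^4-\frac{4\nu}{z^4}\Bigr).
$$
As $(P^2-1)/\ep=4w-\delta(1+N)z^2$, the last bracket is $\Xi+4\mu$. Thus $\cI'-\cI^{\rm KK}_{\ep,\delta}$ is constant, and commutation is proved. For every $\ep,\delta$ the leading part of the integral is $\mathcal J^2$, which equals $p_1^4$ at the origin. It is therefore independent of $\cT_\kk$.

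\emph{The flat limit.} For the Hamiltonian it is immediate. For the integral, put $\delta=0$. Then $P=1+2\ep q_2$, $w=q_2+\ep q_2^2$ and $\mathcal J=Pp_1^2-2\ep q_1p_1p_2$. Using (\ref{G0}) and letting $\ep\to0$, we find
$$
\frac{\Xi}{\ep}\to16q_1^2q_2p_1^2-4q_1^3p_1p_2+16\mu q_2+\frac{32\nu q_2}{q_1^4}-16q_1^4q_2(\Omega+\sigma q_2)-2\sigma q_1^6-\gamma q_1^4 .
$$
With $M=p_1^2+2\mu/q_1^2+2\nu/q_1^6$, we also have $\cK_0\to M-2q_1^2(\Omega+\sigma q_2)$, whence
$$
\cK_0^2\to\bigl(M+2q_1^2(\Omega+\alpha q_2)\bigr)^2-8q_1^2(\Omega+2\sigma q_2)(M+2\sigma q_1^2q_2).
$$
Adding the terms gives $\cI^{\rm KK}$.
\end{proof}

The potential in (\ref{HKK}) is a single-valued rational function of the ambient coordinates. It is analytic off $z=0$ and $PQ=0$, and the latter set recedes to infinity in the flat limit. If $\mu=\nu=0$, there is no singularity at $z=0$.

\begin{proposition}
Fix the couplings, with $\alpha\ne0$. For all sufficiently small $\ep,\delta$, every integral of $\cH^{\rm KK}_{\ep,\delta}$ of degree at most two in the momenta is an affine function of the Hamiltonian.
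\end{proposition}

\begin{proof}
The even and odd parts of an integral are conserved separately, and a linear integral can be squared. So it is enough to consider integrals $K^{ij}p_ip_j+Z(\mathbf q)$. Their leading part is a Killing tensor, hence a quadratic form in the generators~\cite{Thompson}. Modulo $\cT_\kk$ it is a combination of
$$
J_{12}^2,\qquad J_{12}J_{01},\qquad J_{12}J_{02},\qquad J_{01}^2,\qquad J_{01}J_{02}.
$$
If $V$ is the potential, $Z$ exists only when the one-form $K_i{}^j\partial_jV\,dq^i$ is closed. This is a linear condition on five coefficients, and it depends continuously on $(\ep,\delta)$. It therefore suffices to show that it has only the zero solution at $\ep=\delta=0$.

There the part of highest degree in $\mathbf q$ of a nonzero solution would satisfy the same condition for $V=q_1^2q_2+\frac{16}3q_2^3$. For this $V$ the five curls are nonzero multiples of
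$$
q_1^3+14q_1q_2^2,\qquad q_1q_2,\qquad 7q_1^2+78q_2^2,\qquad q_1,\qquad q_2,
$$
which are linearly independent.
\end{proof}

The two axes of the $(\ep,\delta)$ plane describe Euclidean systems. On them, put $r=q_2+1/(2\rho)$, so that $w=\rho r^2-1/(4\rho)$ and $\Pi=4\rho^2r^2$. Then $U_1$ and $U_2$ are combinations of $1$, $r^{-2}$ and $q_1^2+4r^2$. Modulo these three functions,
$$
U_3\big|_{\delta=0}=\frac{\ep}{4}\left(q_1^4+12q_1^2r^2+16r^4\right),\qquad
U_3\big|_{\ep=0}=-\frac{\delta}{2}\left(q_1^4+6q_1^2r^2+8r^4\right).
$$
Hence (\ref{HKK}) is also a curved analogue of the quartic $1:12:16$ and $1:6:8$ systems with inverse-power terms. The limits along the axes correspond to the flat confluences of~\cite{CMV}.

\section{An SK H\'enon--Heiles system on the sphere and the hyperbolic plane}

The SK system appears when the new origin is placed on the barrier. Let
$$
A=x_0+\ep x_2,\quad B=x_0-\delta x_2,\quad v=s+\tfrac12(\rho x_2^2-\delta z^2),\quad u=(1+A^2)v,
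$$
so that $A^2=1+2\ep v$ and $A^4=1+2\ep u$.

\begin{theorem}\label{SK}
For all real $\Omega,\alpha,\lambda$, the functions
\begin{align*}
\cH^{\rm SK}_{\ep,\delta}&=\cT_\kk+\Omega\Bigl(B^2z^2+\frac{v^2}{A^2}\Bigr)
+\frac{\alpha v}{3}\Bigl(\frac{1+A^2+A^4}{A^6}B^2z^2+\frac{v^2}{A^4}\Bigr)
+\lambda\Bigl(\frac1{z^2}+\frac{\delta(\ep+\delta)}{B^2}\Bigr),\\
\cI^{\rm SK}_{\ep,\delta}&=\cK_1^2+\frac{2\lambda\dot v^2}{B^2z^2}+\lambda u\Bigl(\frac{4\alpha(1-2\delta u)}{3A^4}-8\delta\Omega\Bigr),
\end{align*}
where
$$
\cK_1=J_{02}(J_{01}-\ep J_{12})+Bz\Bigl(\frac{\Omega u}{A^2}+\frac{\alpha(2+A^2)v^2}{3A^4}+\frac{\alpha B^2z^2}{3A^6}\Bigr)+\frac{2\lambda\delta A^2}{Bz},
$$
are regular. They Poisson-commute and are functionally independent for all real $\ep,\delta$. At $\ep=\delta=0$ they are the Euclidean functions (\ref{flatSK}).
\end{theorem}

\begin{proof}
Regularity and the flat limit are read off from the formulas, since $A,B\to1$, $v\to q_2$ and $u\to2q_2$. Independence follows because the leading part of the integral is $p_1^2p_2^2$ at the origin.

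By (R2) we may assume $\ep,\delta>0$. Take (\ref{transl}) with $S=1/\sqrt\theta$ and $C=\ep S$, and then interchange $y_1$ and $y_2$. This isometry is $y=(CB,SA,z)$, and it acts as
$$
J_{01}J_{12}\mapsto SJ_{02}(J_{01}-\ep J_{12}),\qquad s\mapsto CBz,\qquad R\mapsto\frac{S\dot v}{Bz}.
$$
Apply Theorem~\ref{master} in the coordinates $y$, with $b=0$ and
$$
a=\frac1{C^2}\Bigl(\frac\Omega4+\frac{\alpha}{24\ep}\Bigr),\qquad
\mu=\frac{S^4}{C^2}\Bigl(\frac\Omega4+\frac{\alpha}{8\ep}\Bigr),\qquad
\nu=-\frac{S^6\alpha}{24\ep C^2}.
$$
Since $\kk/C^2=\delta(\ep+\delta)$, the barrier takes the stated form. The remaining potential is
$$
\Omega\Bigl(\frac{A^2+A^{-2}}{4\ep^2}+B^2z^2\Bigr)+\alpha\Bigl(\frac{A^2+3A^{-2}-A^{-4}}{24\ep^3}+\frac{1-A^{-6}}{6\ep}B^2z^2\Bigr).
$$
This is the stated one up to a constant, because $A^2+A^{-2}=2+4\ep^2v^2/A^2$ and $A^2+3A^{-2}-A^{-4}=3+8\ep^3v^3/A^4$. Similarly,
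\begin{align*}
\frac{\cK}{S}&=J_{02}(J_{01}-\ep J_{12})+\frac{2\lambda\delta A^2}{Bz}\\
&\quad+Bz\Bigl(\Omega\,\frac{A^4-1}{2\ep A^2}+\alpha\,\frac{A^6-3A^2+2}{12\ep^2A^4}+\frac{\alpha B^2z^2}{3A^6}\Bigr),
\end{align*}
which equals $\cK_1$ because $A^6-3A^2+2=4\ep^2v^2(2+A^2)$. Finally, the last term of (\ref{I5}), divided by $S^2$, is
$$
-\lambda\Bigl(\frac{2\alpha}{3\ep^2}\Bigl(\frac{\ep+\delta}{A^4}+\delta A^4\Bigr)+\frac{4\delta\Omega}{\ep}A^4\Bigr).
$$
Subtracting its value at $A=1$ and using $A^4=1+2\ep u$ gives the last term of $\cI^{\rm SK}_{\ep,\delta}$. So $\cI^{\rm SK}_{\ep,\delta}$ and $\cI_\kk/S^2$ differ by a constant.
\end{proof}

\section{The KdV system with arbitrary frequencies}

The remaining case is an elementary consequence of~\cite{BBH}, whose Theorem~6 corresponds to $\ell=0$ below.

\begin{proposition}
Let $\alpha\ne0$, let $\Omega_1,\Omega_2$ be arbitrary, and put $\ell=(\Omega_2-4\Omega_1)/(2\alpha)$. Let $y$ be given by (\ref{transl}) with $C=\cos(\sqrt\kk\,\ell)$ and $S=\sin(\sqrt\kk\,\ell)/\sqrt\kk$. Any finite superposition $\cT_\kk+\sum_{n\in\mathbb Z}\alpha_n\cV_{\kk,n}(y)$ has a quadratic integral. If
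$$
\alpha_3=\alpha/4,\qquad \alpha_2=\Omega_1-\alpha\ell,\qquad \alpha_1=-\ell(3\alpha\ell+4\alpha_2),
$$
its limit as $\kk\to0$ is, up to a constant,
$$
\frac12(p_1^2+p_2^2)+\Omega_1q_1^2+\Omega_2q_2^2+\alpha(q_1^2q_2+2q_2^3)+\sum_{n\ne1,2,3}\alpha_n\cV_{0,n}(q_1,q_2+\ell),
$$
and the integral tends to the Euclidean one.
\end{proposition}

\begin{proof}
Integrability is Theorem~6 of~\cite{BBH} in the coordinates $y$. The coefficients $C$ and $S$ are entire in $\kk$, and $y=(1,q_1,q_2+\ell)$ at $\kk=0$. There the terms with $n=1,2,3$ have cubic part $\alpha(q_1^2q_2+2q_2^3)$. Their coefficients of $q_1^2$, $q_2^2$ and $q_2$ are $\alpha_2+\alpha\ell=\Omega_1$, $4\alpha_2+6\alpha\ell=\Omega_2$ and $2\alpha_1+8\alpha_2\ell+6\alpha\ell^2=0$.
\end{proof}

All three integrable cubic H\'enon--Heiles systems thus have rational integrable analogues on $\mathbf S^2$ and $\mathbf H^2$. The KdV family is analytic in $\kk$. The KK and SK families are analytic in $(\ep,\delta)$, and hence in $\kk^{1/3}$ along the path given in section~5, but we have not shown that a rational KK analogue can be made analytic in $\kk$ itself. That question, the quantization of (\ref{H5}) and its explicit integration remain open.

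\end{document}
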